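# Extreme value statistics of the dilute p-spin model at fixed p

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the law of the ground-state energy of the dilute $p$-spin model with $\pm1$ couplings, without assuming independent energy levels. Given the positions of the bonds, this energy has bounded fluctuations for every $p\ge3$. For every bond density $\alpha>1$ and every sufficiently large fixed $p$, the deepest valleys form a Poisson process and the ground state obeys a discrete Gumbel law.

The minimum of many independent, identically distributed variables has only three possible nondegenerate limit laws [1]. The one that governs the frozen phase of the Random Energy Model (REM) is Gumbel's law $1-\exp(-e^x)$ [2,3]. Saakian [4] asked what becomes of it for the dilute Hamiltonian

$$H(s)=-\sum_{a=1}^{M}J_a\,s_{i(a,1)}\cdots s_{i(a,p)},\qquad s\in\{\pm1\}^N,\quad M=\alpha N+O(1).\tag{1}$$

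He took $p$ large and treated the $2^N$ energies as independent binomial variables. This gave Gumbel's law for $\alpha>1$ and a different law at the border $\alpha\approx1$. The energies of (1) are strongly dependent, however, since reversing a spin changes only about $\alpha p$ terms. Here we treat (1) itself, with $p$ fixed.

The couplings $J_a$ are independent fair signs. The indices $i(a,j)$ are independent and uniform in $[N]$, and $G$ denotes their array. We write $\mathbb P_G,\mathbb E_G$ for averages over the couplings only, and "whp" for "with probability tending to one". The ground-state energy is $2W-M$, where $W$ is the least number of violated bonds. Let $h(x)=-x\ln x-(1-x)\ln(1-x)$.

**Theorem 1.** *For each $\alpha>0$ there is $\lambda<1$ such that, for each fixed $p\ge3$, whp a conditional median $m_G$ of $W$ satisfies*

$$\mathbb P_G(|W-m_G|>k)\le4\lambda^{2k}\qquad(k=0,1,\dots),\tag{2}$$

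*and two consecutive integers carry conditional probability at least $1-2\lambda$. If $p$ is large enough, any $\lambda\in(0,1)$ with $\alpha h(\frac{1-\lambda}2)<\ln2$ will do.*

At the border $\alpha\approx1$ we may therefore take $\lambda$ small, and the law sits almost entirely on two neighbouring levels. For $\alpha>1$ define $\delta\in(0,\frac12)$ and $b_0$ by

$$\alpha(\ln2-h(\delta))=\ln2,\qquad b_0=\ln\frac{1-\delta}{\delta}.\tag{3}$$

A *valley* is a set of violated bonds that cannot be improved by reversing at most $2\eta N/p$ spins. Here $\eta$ is a small constant, and ties are broken by a rule given below. Let $n_w$ be the number of valleys with $w$ violated bonds.

**Theorem 2.** *Let $\alpha>1$ and $\varepsilon>0$. For each fixed $p\ge p_0(\alpha,\varepsilon)$ there are functions $x_G,b_G$ of $G$, with $|x_G/M-\delta|\le\varepsilon$ and $|b_G-b_0|\le\varepsilon$ whp, such that the following hold.*

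*(a) In probability,*

$$\sup_{w\in\mathbb Z}\Big|\mathbb P_G(W>w)-\exp\big(-e^{b_G(w-x_G)}\big)\Big|\to0.\tag{4}$$

*(b) For each fixed $L$, the conditional law of $(n_w)_{w\le x_G+L}$ approaches, in total variation and in probability, that of independent Poisson variables with means $(1-e^{-b_G})e^{b_G(w-x_G)}$.*

*(c) No deterministic centering makes $W$ tight.*

The proof studies the Markov chain that reverses one random coupling at each step. This chain mixes in a bounded number of steps, and it moves the energies of the valleys as reversible random walks. These two facts force Poisson statistics. The randomness of $G$ then shows that the intensity is a single exponential.

We begin with the mixing. Sets are added modulo 2. Identify $J$ with the set of negative couplings, and a configuration with its set $X$ of down spins. Let $\partial X$ be the set of bonds with an odd number of indices in $X$. The violated bonds are then $J+\partial X$. The sets $\partial X$ form a linear code $\mathcal C$ of codimension $r\ge M-N$.

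For fixed $X$, bonds lie in $\partial X$ independently with probability $(1-q(X)^p)/2$, where $q(X)=1-2|X|/N$. We write $o_p(1)$ for quantities whose upper limit in $N$, in absolute value, vanishes as $p\to\infty$. Call $X$ *balanced* if $|q(X)|\le1-p^{-1/2}$. Then $|q(X)|^p\le e^{-\sqrt p}$, and only $e^{o_p(1)N}$ sets are unbalanced. Put $Tf(J)=M^{-1}\sum_af(J+a)$.

**Lemma 1.** *With $\lambda$ as in Theorem 1, whp all Hilbert-space-valued functions $f,g$ that are constant on cosets of $\mathcal C$ satisfy*

$$\big|\mathbb E_G\langle f,T^kg\rangle-\langle\mathbb E_Gf,\mathbb E_Gg\rangle\big|\le\lambda^k\big(\mathbb E_G\|f\|^2\,\mathbb E_G\|g\|^2\big)^{1/2}.\tag{5}$$

*Proof.* Such functions are spanned by the characters of the words $u\in\mathcal C^\perp$, with eigenvalues $1-2|u|/M$. We must exclude nonzero dual words with $|1-2|u|/M|>\lambda$.

A word of weight $t$ is dual exactly when its $pt$ indices can be matched into equal pairs. This has probability $2^{-N}\sum_Xq(X)^{pt}$, and by counting matchings it is at most $(pt/N)^{pt/2}$. The expected number of dual words of weight $t$ is thus at most $[e\alpha p\,(pt/N)^{p/2-1}]^t$, up to a bounded factor. For a small $\kappa(\alpha)$, the sum over $1\le t\le\kappa N/p$ tends to zero for every $p\ge3$.

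For larger $t$ the probability is at most $2^{-\kappa N}+2e^{-N/8}$. There are at most $2e^{Mh((1-\lambda)/2)}$ words to exclude, so some $\lambda(\alpha)<1$ works. The remaining words have $t\ge(1-\lambda(\alpha))M/2$. For them the probability is at most $e^{-t\sqrt p}+2^{-N}e^{o_p(1)N}$, which gives the assertion for large $p$. ∎

One step changes $W$ by at most one. Applying (5) to indicators therefore gives

$$\mathbb P_G(W\le w)\,\mathbb P_G(W>w+k)\le\lambda^{2k}.$$

This implies (2). For the two-point statement, take $k=1$ and the least $w$ with $\mathbb P_G(W\le w)>\lambda$. Theorem 1 is proved.

From now on $\alpha>1$. We choose $\eta$ small, then $p$ large, and then let $N\to\infty$. Constants in $O(\eta)$ depend only on $\alpha$. Put $\ell=\eta N/p$, and let $Z_w$ count the $X$ with $|J+\partial X|\le w$.

**Lemma 2.** *There is $\tau=o_p(1)$, $\tau>0$, such that $|W-\delta M|\le\tau M$ whp. With $w_+=\lfloor(\delta+2\tau)M\rfloor$ and $Z=Z_{w_+}$, we have $\mathbb EZ^3\le e^{o_p(1)N}$.*

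*Proof.* For $w=(\delta+o_p(1))M$, equation (3) gives $\mathbb EZ_w=e^{o_p(1)N}$. Consider two or three configurations with balanced pairwise sums. Their violation indicators at a bond have density at most $1+3e^{-\sqrt p}$ with respect to independent fair bits. If some sum is unbalanced, one configuration has only $e^{o_p(1)N}$ choices given the others. Hence the second and third moments of $Z_w$ are at most $e^{o_p(1)N}$.

The second-moment inequality gives $\mathbb P(W\le\lceil\delta M\rceil)\ge e^{-o_p(1)N}$. Replacing one bond changes $W$ by at most one, so the bounded-differences inequality gives the upper bound on $W$. The first moment gives the lower bound. ∎

Next we describe the low-energy states. Let $d_a(X)$ count the indices of bond $a$ in $X$, and put

$$\operatorname{cost}_S(X)=|S+\partial X|-|S|,\qquad \operatorname{ex}(X)=\sum_a(d_a(X)-1)_+.$$

Call $S\subset[M]$ *regular* if

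$$\operatorname{cost}_S(X)\ge4\operatorname{ex}(X)+\eta^2M\quad\text{whenever }\ell\le|X|\le3\ell.\tag{6}$$

Put $\eta'=\eta(1-2\delta)/4$. Call $J$ *good* if the sets of size at most $w_+$ in $J+\mathcal C$ satisfy two conditions.

- Each is regular and has size at least $(\delta-\eta')M$.
- If $S$ and $S'=S+\partial Y$ are two of them, then $|Y|\le2\ell$, or $p$ is even and $N-|Y|\le2\ell$, or $\big||S\cap S'|-\delta^2M\big|\le\eta M$.

**Lemma 3.** *There is $c_0>0$, independent of $p$, such that whp:*

*(i) every $X$ with $|X|\le\ell$ meets at most $2\eta M$ bonds;*

*(ii) for each $w\le w_+$, at most a fraction $e^{-c_0N}$ of all $w$-sets is irregular;*

*(iii) $\mathbb P_G(J\text{ is not good})\le e^{-c_0N}$.*

*Proof.* There are $e^{o_p(1)N}$ sets of size at most $3\ell$, so (i) follows from Hoeffding's inequality.

Fix $S$ with $|S|\le w_+$, and $X$ with $x=p|X|/N\in[\eta,3\eta]$. Then $\operatorname{cost}_S(X)-4\operatorname{ex}(X)$ is a sum of $M$ independent terms, whose exponential moments are bounded uniformly in $p$. Its mean is at least

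$$M[(1-2\delta-4\tau)(x-x^2)-2x^2]\ge2\eta^2M.$$

By Chernoff's bound and a union over $X$, the set $S$ is irregular with probability exponentially small at a rate independent of $p$. Markov's inequality gives (ii).

For each $X$, the set $J+\partial X$ is uniform and independent of $G$. Since $\mathbb EZ=e^{o_p(1)N}$, the first condition of goodness follows by a first moment. For the second we may assume that both sizes lie in $[(\delta-\eta')M,w_+]$.

If $Y$ is balanced, use the density bound from Lemma 2 and the hypergeometric tail. The expected number of offending pairs is at most $e^{o_p(1)N-\eta^2M/2}$.

If $Y$ is unbalanced and is not one of the stated exceptions, then $\phi=(1-q(Y)^p)/2\ge\eta$. Given $S$, the size of $S'$ has mean

$$|S|+\phi(M-2|S|)\ge w_++2\eta'M.$$

Hoeffding's inequality now outweighs the $e^{o_p(1)N}$ choices of $Y$. Markov's inequality gives (iii). ∎

By Hölder's inequality, whp, uniformly in $a$,

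$$\mathbb E_G\big[Z^2\,\mathbf 1\{J\text{ or }J+a\text{ is not good}\}\big]=o(1).\tag{7}$$

To break ties, give $S$ the weight $\sum_{a\in S}(1+2^{-a})$. Distinct sets have distinct weights, and a smaller set is lighter. Thus $S$ is a *valley* if no $S+\partial X$ with $|X|\le2\ell$ is lighter. Subsets of valleys are valleys, because deleting elements of $S$ can only increase the change in weight caused by $\partial X$.

The valleys of $J$ are those in $J+\mathcal C$, and $W=\min\{w:n_w>0\}$. Let $\mathcal V_w$ be the family of all valleys of size $w$, and $\mu_w$ its uniform measure. Then

$$\nu_w:=\mathbb E_Gn_w=2^{-r}|\mathcal V_w|.$$

Call $X$ *soft* for $S$ if $|X|\le2\ell$ and $\operatorname{cost}_S(X)\le2$. For a valley $S$, let $R_aS$ be the lightest of the sets $S+a+\partial X$ with $|X|\le2\ell$. The minimizing $X$ is soft. The response of the valley to reversing coupling $a$ is

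$$\xi_S(a)=|R_aS|-|S|\in\{-1,0,1\}.$$

**Lemma 4.** *If $S$ is a regular valley, then $R_aS$ is a valley and $R_aR_aS=S$. Moreover $R_aS=S+a$ for all but $2\eta M$ bonds $a$.*

*Proof.* We first show that the union of all soft sets has size less than $\ell$. Otherwise, add soft sets $X_1,X_2,\dots$, each containing a new spin, until their union $U$ first has size at least $\ell$. Then $|U|<3\ell$. Let $U_i$ be the partial unions and $Y_i=X_i\setminus U_{i-1}$. Let $e_i$ count the bonds meeting both $Y_i$ and $U_{i-1}$.

The cost is additive on disjoint sets, up to an error of 2 for each bond meeting both. Since $\operatorname{cost}(X_i\cap U_{i-1})\ge0$, we get $\operatorname{cost}(Y_i)\le2+2e_i$, and hence

$$\operatorname{cost}(U_i)\le\operatorname{cost}(U_{i-1})+2+4e_i.$$

Summing gives $\operatorname{cost}(U)\le6\ell+4\operatorname{ex}(U)$, which contradicts (6) for large $p$.

The minimizer $X$ defining $R_aS$ therefore has $|X|<\ell$. If $|X'|\le2\ell$, then either $|X+X'|\le2\ell$, or $X+X'$ has cost at least $\eta^2M$ by (6). This proves the first two assertions. Finally, $R_aS=S+a$ if $a$ meets no soft set, and Lemma 3(i) applies. ∎

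**Lemma 5.** *Whp, for all $w\le w_+$, a sample from $\mu_w$ is regular with probability $1-o(1)$, and*

$$e^{b_0/2}\le\frac{\nu_{w+1}}{\nu_w}\le\frac{M-w}{w+1}.\tag{8}$$

*The least $c$ with $\nu_c\ge1$ satisfies $|c-\delta M|\le\frac32\tau M$.*

*Proof.* The number $(w+1)|\mathcal V_{w+1}|$ counts the ways to extend a member of $\mathcal V_w$ to a valley by one bond. This gives the upper bound, and shows that $|\mathcal V_w|/\binom Mw$ is nonincreasing. If at most a fraction $\eta$ of $\mathcal V_w$ is irregular, Lemma 4 gives

$$\frac{\nu_{w+1}}{\nu_w}\ge(1-5\eta)\frac{M-w}{w+1}\ge e^{b_0/2}.$$

By Lemma 2, some $w_1$ within $\tau M$ of $\delta M$ has $\nu_{w_1}\ge1/(3M)$. Thus $|\mathcal V_w|\ge e^{-o_p(1)N}\binom Mw$ for all $w\le w_1$. Lemma 3(ii) makes the irregular fraction exponentially small at these levels.

Now proceed upward by induction. Each of the at most $3\tau M$ steps reduces $|\mathcal V_w|/\binom Mw$ by a factor at most 2, so the irregular fraction stays exponentially small. The bound on $c$ follows from (8) and $\nu_w\le2^{N-M}\binom Mw$. ∎

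We also need the response to be local. Call $X$ *connected* if it cannot be split into two nonempty parts that share no bond. The components of a set have disjoint boundaries, so their costs add.

**Lemma 6.** *There is $\theta=\theta(\alpha)<1$ such that, under (8), every $A\subset[M]$ and $w\le w_+$ satisfy*

$$\mu_w\big(|S\cap A|\ge\tfrac12|A|-1\big)\le C\,\frac{\theta^{|A|}}{|A|+1}.\tag{9}$$

*Let $\omega_t(i)=\sum\theta^{|\partial X|}$, summed over connected $X\ni i$ with $t\le|X|\le2\ell$. Let $V_D$ be the set of spins occurring exactly $D$ times, in distinct bonds. For some $\theta'<1$, each fixed $D$ and large $N$,*

$$\mathbb E\,\omega_t(i)\le2^{-t},\qquad\mathbb E[\omega_1(i)\mid i\in V_D]\le C\theta'^{\,D}.\tag{10}$$

*Proof.* Put $z=e^{-b_0/2}$ and $n=|A|$. Count the ways to delete $j-i$ elements from $S\cap A$, and use (8). For $i\le j$ this gives

$$\mu_w(|S\cap A|=j)\le z^{j-i}\binom nj\Big/\binom ni.$$

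Choose $i$ to maximize $z^i\binom ni$. For large $n$ we have $i\le n/2-1$, and the left side of (9) is at most $(n+1)z^{-1}[2\sqrt z/(1+z)]^n$. Any $\theta\in(2\sqrt z/(1+z),1)$ works.

A connected set of $s$ spins containing $i$ has a breadth-first spanning tree, rooted at $i$, that uses $m<s$ bonds. There are at most $16^s$ plane shapes and $N^{s-1}M^m$ labellings. Each is present with probability at most $(p/N)^{s+m-1}$. The other bonds, at least $N$ in number, lie in $\partial X$ independently with probability at least $ps/(2N)$. The contribution of size $s$ is therefore at most $\gamma^s$, where

$$\gamma=16\alpha p^2e^{-(1-\theta)p/2}=o_p(1).$$

Now condition on $i\in V_D$, and suppose that the tree uses $m_0\le s-1$ of the $D$ bonds at $i$. Each unused one lies in $\partial X$ unless it contains another spin of $X$, so it contributes at most $\theta+3\eta$. The same count bounds the total by

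$$C\sum_{m_0}\binom D{m_0}(\theta+3\eta)^{D-m_0}\sum_{s>m_0}(2\gamma)^{s-1}\le C'(\theta+3\eta+2\gamma)^D.\qquad∎$$

Fix a sequence of arrays $G$ with all the properties established whp above. Put $t=\lceil\ln\ln N\rceil$, and call bonds adjacent if they share a spin. We also require that $M^{-1}\sum_i\omega_t(i)=o(1)$, and that a fraction $o(1)$ of the pairs of bonds lie within distance $2t$. The first holds whp by (10). The second holds whp because a ball of radius $2t$ has expected size $O((\alpha p^2)^{2t})$.

Until further notice, indices $w$ denote *heights*, that is, sizes measured from $c$. By (8), the expected number of valleys of height at most $L$ is bounded for each $L$, and it tends to zero as $L\to-\infty$. Let $a_1,a_2,\dots$ be independent uniform bonds, and put $J^{(k)}=J+a_1+\dots+a_k$.

**Lemma 7.** *Fix $k$ and $L$. With conditional probability $1-o(1)$, the map $R_{a_k}\cdots R_{a_1}$ sends the valleys of $J$ of height at most $L$ injectively to valleys of $J^{(k)}$. Its image contains all those of height at most $L-k$. It changes the height of $S$ by $\sum_{i\le k}\xi_S(a_i)$, and it changes the function $\xi_S$ at only $o(M)$ bonds.*

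*Proof.* The claims about injectivity and the image follow from Lemmas 3 and 4.

In the minimizer defining $R_aS$ we may discard all components whose boundary omits $a$. What remains is empty or is a connected soft set. Call $(S,a)$ *local* if no connected soft set of size at least $t$ has $a$ in its boundary. In that case $R_a$ changes $S$ only within distance $t$ of $a$, and $\xi_S(a)$ is determined by $S$ in that ball.

A soft $X$ satisfies the event in (9) with $A=\partial X$. So for $S\sim\mu_w$ and uniform $a$, locality fails with probability at most $CM^{-1}\sum_i\omega_t(i)=o(1)$. By injectivity, the law of $R_aS$ is bounded by $C(\mu_{w-1}+\mu_w+\mu_{w+1})$, apart from mass $o(1)$.

For an independent bond $a'$, the pairs $(S,a)$, $(S,a')$ and $(R_aS,a')$ are thus all local whp, and $a,a'$ are far apart. Then $\xi_{R_aS}(a')=\xi_S(a')$. Sum over the valleys, whose expected number is bounded, and iterate. ∎

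The *type* of a tuple of valleys $(S_1,\dots,S_j)$ is the law $\pi$ of $(\xi_{S_1}(a),\dots,\xi_{S_j}(a))$ for uniform $a$. Put $\beta(1)=1-\delta$, $\beta(-1)=\delta$ and $\beta(0)=0$. Two distinct valleys cannot differ by $\partial Y$ with $|Y|\le2\ell$. So for good $J$ and bounded heights, Lemma 4 shows that single valleys and pairs of distinct valleys have types

$$\pi(v)=\beta(v)+O(\eta),\qquad\pi(v,v')=\beta(v)\beta(v')+O(\eta).\tag{11}$$

**Lemma 8.** *For each height $w$, $\mathbb E_Gn_w^2$ is bounded.*

*Proof.* Let $B(w,w')$ be the expected number of ordered pairs of distinct valleys at heights $w,w'$. The involution $R_a$ exchanges the increments $(v,v')$ and $(-v,-v')$. By (7) and (11), for $v,v'=\pm1$,

$$\beta(v)\beta(v')B(w-v,w-v')\ge(1-O(\eta))\,\beta(-v)\beta(-v')B(w,w)-o(1).$$

For good $J$ we also have $Tn_w\ge(1-O(\eta))\sum_{v=\pm1}\beta(v)n_{w-v}$. Squaring and using (5), we obtain

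$$(1-O(\eta))B(w,w)-o(1)\le\mathbb E_G(Tn_w)^2\le\nu_w^2+\lambda^2(B(w,w)+\nu_w).$$

Since $\lambda<1$ does not depend on $\eta$ or $p$, the claim follows. ∎

We have no bounds on higher moments, so we pass to limit laws before taking expectations. All limits are taken along a free ultrafilter. As it is arbitrary, the conclusions will hold along the whole sequence.

For a tight sequence $Y\ge0$, let $\mathbb E^*Y$ be the mean of its limit law. This is unaffected by events of probability $o(1)$. It is at most $\lim\mathbb E_GY$, with equality under uniform integrability. If $Y$ is bounded by a tight function of $J$, truncating that function shows that $\mathbb E^*Y=\mathbb E^*\mathbb E_G[Y\mid J]$. Put $\nu_w^*=\lim\nu_w$, which equals $\mathbb E^*n_w$ by Lemma 8.

For $\mathbf w\in\mathbb Z^j$, consider the point process of the types of all ordered $j$-tuples of distinct valleys at heights $\mathbf w$. Let $\Lambda_j(\mathbf w,d\pi)$ be the mean measure of its limit. The map $(J,a)\mapsto(J+a,a)$ preserves the uniform measure, so Lemmas 4 and 7 give detailed balance:

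$$\pi(v)\,\Lambda_j(\mathbf w,d\pi)=\pi(-v)\,\Lambda_j(\mathbf w+v,d\pi),\qquad v\in\{-1,0,1\}^j.\tag{12}$$

This holds against continuous nonnegative test functions. It therefore holds as an identity of measures on any open set where both sides are finite. For one valley it says

$$\Lambda_1(w,d\pi)=e^{bw}\Lambda_1(0,d\pi),\qquad b=\ln\frac{\pi(1)}{\pi(-1)}=b_0+O(\eta).\tag{13}$$

Fix $\lambda_1<1$ larger than both $\lambda$ and $2\sqrt{\delta(1-\delta)}$. For small $\eta$, (11) gives

$$\sum_v\pi(v)e^{-bv/2}=\pi(0)+2\sqrt{\pi(1)\pi(-1)}\le\lambda_1.\tag{14}$$

Give functions on $[M]$ the inner product $\langle f,g\rangle=M^{-1}\sum_af(a)g(a)$. For a valley $S$ of type $\pi$ define

$$\zeta_S=\pi(-1)\mathbf 1\{\xi_S=1\}-\pi(1)\mathbf 1\{\xi_S=-1\}.$$

Take any deterministic sequence $g:[M]\to[-1,1]$, and record the numbers $g_\pm=\langle g,\mathbf 1\{\xi_S=\pm1\}\rangle$ along with $\pi$. Repeating the proof of (12) with the weight $g(a)$ gives $g_+\Lambda_1(w)=g_-\Lambda_1(w+1)$. Comparing with the unweighted identity yields $\pi(-1)g_+=\pi(1)g_-$ almost everywhere.

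Thus $\langle g,\zeta_S\rangle\to0$ in $\mu_w$-probability. The convergence is uniform in $g$, because the sequence $g$ was arbitrary. In particular,

$$\Big\|\int\zeta_S\otimes\zeta_S\,d\mu_w\Big\|^2=\iint\langle\zeta_S,\zeta_{S'}\rangle^2\,d\mu_w\,d\mu_w\to0.\tag{15}$$

Call the type of a tuple *free* if each $\zeta_{S_i}$ is orthogonal to every function of the responses of the other valleys. Equivalently, given which coordinates of $v$ vanish, the signs of the others are independent, with odds $e^{b_i}$ determined by their marginals. This is a closed condition on $\pi$.

**Lemma 9.** *The measure $\Lambda_2((w,w'),\cdot)$ has mass $\nu_w^*\nu_{w'}^*$ and is carried by free types.*

*Proof.* We use two choices of weights. The first is $\Phi_S=\Phi'_S=1$. The second is $\Phi_S=\mathbf 1\{\xi_S=v\}^{\otimes2}$ and $\Phi'_S=\zeta_S^{\otimes2}$, for a fixed $v$. In both cases $\langle\Phi_S,\Phi'_{S'}\rangle=\varphi(\pi)$ is a continuous nonnegative function of the pair type.

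Let $f$ be the sum of $\Phi_S$ over valleys of height $w$, and $f'$ the sum of $\Phi'_S$ over valleys of height $w'$. Put $m=\lim\langle\mathbb E_Gf,\mathbb E_Gf'\rangle$. It equals $\nu^*_w\nu^*_{w'}$ in the first case and, by (15), zero in the second. Apply (5) with the cutoffs $n_w\le K$ and $n_{w'}\le K$, and let $K\to\infty$ using Lemma 8. This gives

$$\mathbb E^*\langle f(J),f'(J^{(k)})\rangle=m+O(\lambda^k).$$

We compute the same quantity by Lemma 7. Terms in which the second valley is the image of the first contribute $O(\lambda_1^k)$, by (14). The others contribute

$$\sum_d\int\varphi(\pi)\,\pi_2^{*k}(d)\,\Lambda_2((w,w'-d),d\pi),\tag{16}$$

where $\pi_2^{*k}$ is the $k$-fold convolution of the second marginal.

Apply (12) with the steps $(1,1)$ and $(-1,1)$. Raising the second height by 2 multiplies $\Lambda_2$ by $\kappa(\pi)^2$, where $\kappa=e^{b_0}+O(\eta)$ by (11). Hence there are finite signed measures $A_\pm$ with

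$$\Lambda_2((w,w'-d),\cdot)=\kappa^{-d}\big(A_++(-1)^dA_-\big).$$

So (16) equals $\int\varphi t_+^k\,dA_++\int\varphi t_-^k\,dA_-$, where

$$t_\pm=\pi_2(0)\pm\big(\pi_2(1)\kappa^{-1}+\pi_2(-1)\kappa\big)=\pm1+O(\eta).$$

Let $\sigma$ be the sum of the images of $\varphi A_\pm$ under $t_\pm$, minus an atom of mass $m$ at 1. It is compactly supported in $\{|t|>\lambda_1\}$, and its moments are $O(\lambda_1^k)$. Its Cauchy transform therefore extends analytically to $|z|>\lambda_1$, and Stieltjes inversion gives $\sigma=0$. Taking total masses yields $\int\varphi\,d\Lambda_2((w,w'),\cdot)=m$. The two choices of weights give the two assertions. ∎

Independence of pairs is not enough for a Poisson law. Reversibility supplies the rest.

**Lemma 10.** *For every $j$ and $\mathbf w$, the measure $\Lambda_j(\mathbf w,\cdot)$ is carried by free types and has mass $\prod_i\nu^*_{w_i}$.*

*Proof.* We use induction on $j$, the cases $j\le2$ being known.

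To prove freeness, fix $v'\in\{-1,0,1\}^{j-1}$ and $\epsilon>0$. Let $\mathcal B$ be the open set of types for which

$$\big|\big\langle\mathbf 1\{(\xi_{S_1},\dots,\xi_{S_{j-1}})=v'\},\zeta_{S_j}\big\rangle\big|>\epsilon.$$

In any bounded range of heights, the vectors $\zeta_S$ are tight in number and have norm at most one. By Lemma 9 they are asymptotically orthogonal. Bessel's inequality then allows at most $2\epsilon^{-2}$ such choices of $S_j$, given the others. By induction, for every $\mathbf w'\in\mathbb Z^{j-1}$,

$$\sum_{u\in\mathbb Z}\Lambda_j((\mathbf w',u),\mathcal B)<\infty.\tag{17}$$

The support of almost every type spans $\mathbb R^j$. Indeed, suppose that $\sum_lc_lv_l=0$ on the support. Multiply by the $i$-th function $\zeta$ and average. By Lemma 9 only the term $2c_i\pi_i(1)\pi_i(-1)$ remains, so $c_i=0$.

Suppose that $\Lambda_j(\mathbf w,\mathcal B)>0$. Restrict to types in $\mathcal B$ with one fixed support and positive total mass. By (12) this support is symmetric under $v\mapsto-v$. Since it spans, some integer combination of its elements equals $(0,\dots,0,n)$ with $n\ne0$.

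By (12), translating $\mathbf w$ by this vector multiplies the restricted measure by a positive function $\vartheta(\pi)$. But $\sum_{k\in\mathbb Z}\vartheta^k=\infty$, which contradicts (17). So $\mathcal B$ is null. By symmetry in the coordinates, almost every type is free.

We now compute the mass. Fix $k$. For a valley $S$ of $J$ at height $u$, count the indices $i\le k$ with $\xi_S(a_i)\ne0$. Let $P_S(w)$ be the probability that a walk from $u$ ends at $w$ after that many independent $\pm1$ steps with odds $e^{b_S}$. Reflecting the walk gives

$$P_S(w)\le\min\{1,e^{-b_S(u-w)}\}.$$

For a free tuple, the conditional probability given $J$ that it moves to the heights $\mathbf w$ is the conditional mean of $\prod_iP_{S_i}(w_i)$.

Put $Y_w=\sum_SP_S(w)$. By Lemma 7 and stationarity, $\mathbb E^*Y_w=\nu^*_w$. By Lemma 9, the off-diagonal part of $\mathbb E^*Y_w^2$ is $(\nu_w^*)^2$. For the diagonal part, use $P_S^2\le P_Se^{-b_S(u-w)/2}$ with (13) and (14). This gives

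$$\mathbb E^*(Y_w-\nu^*_w)^2=\mathbb E^*\sum_SP_S(w)^2\le\nu_w^*\lambda_1^k.\tag{18}$$

Let $\mathcal E_k$ be the event that, for each $i\le j$, the sum of $e^{-b_S(u-w_i)}$ over valleys of $J$ with $|u-w_i|\le k$ is at most $k^2$. By (13) and Markov's inequality, its complement has limiting probability $O(1/k)$. On $\mathcal E_k$ every $Y_{w_i}$ is at most $k^2$.

Let $F$ count the ordered tuples of distinct valleys at heights $\mathbf w$. By freeness,

$$\mathbb E^*\big[\mathbf 1_{\mathcal E_k}F(J^{(k)})\big]=\mathbb E^*\Big[\mathbf 1_{\mathcal E_k}\sum_{\text{distinct }S_i}\prod_iP_{S_i}(w_i)\Big].$$

By (18), allowing repeated valleys in the sum changes this by $O(k^{2j}\lambda_1^k)$. Replacing each resulting factor $Y_{w_i}$ by $\nu^*_{w_i}$ costs a further $O(k^{2j}\lambda_1^{k/2})$. The expression therefore tends to $\prod_i\nu^*_{w_i}$ as $k\to\infty$. Since $F(J^{(k)})$ has the law of $F(J)$ and the probability of $\mathcal E_k$ tends to one, this limit is $\mathbb E^*F$. ∎

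These masses are the joint factorial moments of the limiting counts. Hence the $n_w$ are asymptotically independent Poisson variables with means $\nu_w$.

It remains to identify these means. We return to absolute sizes $w$ and let $G$ be random again. Take the law of $b_S$ under $\mu_c$, with exceptional values moved into the interval in (13). After an exponential tilt, (13) gives a probability measure $\rho_G$ on that interval and a real $x_G=c+O(1)$ such that

$$\nu_w=\int(1-e^{-b})e^{b(w-x_G)}\rho_G(db)+o(1)\tag{19}$$

in probability, whenever $w-c$ is bounded. We show that $\rho_G$ is asymptotically a point mass.

Start with a random array $G^-$ of $M-1$ bonds. Form $G^D$ by inserting, at a uniform position, one bond whose indices are independent and uniform in $V_D(G^-)$. The density of $G^D$ with respect to the law of $G$ is

$$\frac1M\sum_a\mathbf 1\{a\subset V_D(G-a)\}\Big(\frac N{|V_D(G-a)|}\Big)^p.$$

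Let $\pi_D$ be the Poisson$(\alpha p)$ probability of $D$. Then $|V_D|/N\to\pi_D$, and the fraction of bonds selected by the indicator tends to $\pi_D^p$. Both limits hold in probability, by bounded differences. So for each fixed $D$, the laws of $G^D$ and $G$ are at total variation distance $o(1)$.

For $D=0$ the new bond is isolated and can always be satisfied. Thus $\nu_w(G^0)=\nu_w(G^-)$ whp.

For general $D$, let $\Omega$ be the sum of $\omega_1(i)$, computed in $G^-$, over the spins of the new bond. By (10), $\Omega\to0$ in probability as $N\to\infty$ and then $D\to\infty$.

Write a set of bonds of $G^D$ as $(S,e)$, where $e\in\{0,1\}$ records the new bond. Suppose that no connected soft set for $S$ in $G^-$ meets the new bond. Splitting sets of spins into components shows that $(S,e)$ is then a valley of $G^D$ exactly when $S$ is a valley of $G^-$. By (9), applied in each of the two arrays, this supposition fails for only a fraction $O(\Omega)$ of the valleys of each size.

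If $\Omega<1$, the codimension $r$ increases by one. To see this, let $\partial Y=\emptyset$ in $G^-$. Apply the second condition of goodness with $S'=S$. It shows that $|Y|\le2\ell$, after complementing $Y$ if necessary when $p$ is even. Each component of $Y$ has empty boundary, so if $Y$ met the new bond we would have $\Omega\ge1$. The new bond thus leaves $\dim\mathcal C$ unchanged. We conclude that

$$\nu_w(G^D)=(1+O(\Omega))\,\frac{\nu_w(G^0)+\nu_{w-1}(G^0)}2.\tag{20}$$

Take any subsequence along which $\rho_G$ converges in law. Pass to a joint limit in law, first in $N$ and then in $D$, of $\rho_{G^0}$, $\rho_{G^D}$, $x_{G^D}-x_{G^0}$ and the fractional part of $x_{G^0}$. Call the first three limits $\rho,\rho',\Delta$. Both $\rho$ and $\rho'$ have the limit law of $\rho_G$. Polynomials in $e^b$ are dense on a compact interval, so (19) and (20) give

$$\rho'(db)=g(b)\rho(db),\qquad g(b)=e^{b\Delta}\,\frac{1+e^{-b}}2.\tag{21}$$

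The function $\ln g$ is strictly convex and vanishes at zero, and $\int g\,d\rho=1$. Hence $\Delta>0$, and $g-1$ changes sign at exactly one $b_*>0$, from negative to positive. Therefore

$$\int b\,d\rho'-\int b\,d\rho=\int(b-b_*)(g(b)-1)\,d\rho\ge0,$$

with equality only if $\rho$ is the point mass at $b_*$. The left side has mean zero, so $\rho$ is almost surely a point mass.

Let $b_G$ be the mean of $\rho_G$. Equation (19) and Lemma 10 now give part (b) of Theorem 2, the very low levels being controlled by (8). Part (a) follows by summing the Poisson means, and monotonicity makes it uniform in $w$.

Finally, suppose that $W-a_N$ were tight for some deterministic $a_N$. By (a), so would be $x_G-a_N$. Including this variable in the joint limit would give two real random variables with the same law whose difference is $\Delta>0$ almost surely. That is impossible, which proves (c) and completes Theorem 2.

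If repeated indices within a bond are forbidden, we condition on an event whose probability is bounded below. Theorem 1 and Theorem 2(a),(b) therefore hold for that model too. We have not proved Theorem 2 for small $p$, nor that $b_G$ converges to a constant at fixed $p$. At the border $\alpha\approx1$ we have proved concentration on two levels, but have not computed their probabilities.

For independent integer energies, the lattice effects were analysed in [5,6]. For the Hamiltonian (1), the ground-state energy at order $N$ was studied by the replica method in [7], and the Mézard–Parisi formula has recently been proved for even $p$ [8,9]. These results do not reach the scale of individual levels. The closest results on that scale concern other models:

- the Poisson process of minima in the spherical $p$-spin model [10];
- bounded fluctuations of the independence number of random regular graphs [11];
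- the minimum distance of dense random linear codes [12];
- randomly thinned linear Hamiltonians, where the centre also depends on the disorder [13].

Several ingredients come from earlier work. The principle behind Theorem 1, that a large dual distance controls functions on the cosets of a code, is known [14,15]. The second-moment argument of Lemma 2 follows the analysis of sparse generator codes in [16]. The link between stationary particle systems and exponential Poisson processes is due to Liggett [17] and to Ruzmaikina and Aizenman [18], and the monotonicity used after (21) is a form of the steepness argument of [18]. In [17,18] the increments are independent by assumption, whereas Lemmas 9 and 10 derive the required independence from the Hamiltonian.
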